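# O(N) VECTOR MODELS IN A STABLE DOUBLE SCALING LIMIT AT ZERO AND FINITE TEMPERATURE

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

The double scaling limit of O(N) vector models requires a negative quartic coupling. In field theory it has been approached through a false vacuum, by analytic continuation, or order by order in 1/N. It is proved here that the limit exists nonperturbatively, on a torus, in the equilibrium state of lattice models whose potential is a polynomial bounded from below. The O(N) singlet field converges to an interacting scalar field: the $P(\phi)_2$ field at each stable multicritical point in two dimensions, and the $\phi^4_3$ field in three. At finite temperature the same limits are obtained in three and four dimensions, respectively. The distance from the corresponding lattice scalar theory is $O(N^{-1/2+\epsilon})$.

---

The graphs of an O(N) vector model can be read as branched polymers, and all orders in 1/N contribute when $N\to\infty$ together with $g\to g_c$ $^{1,2}$. Since the vector model is tractable in any dimension, this limit is a natural place to study the relation between local fields and extended objects. A prior question is whether the limit defines a field theory at all. That question is answered below.

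Consider the periodic lattice $\Lambda=({\bf Z}/L)^D\times({\bf Z}/\beta)$, with $L$ even and $D=2$ or $3$. For $\beta=1$ the last factor is absent and the model has $d=D$ Euclidean dimensions. For a fixed even $\beta\ge4$ it has $d=D+1$ dimensions and temperature $T=1/\beta$. The partition function is

$$Z_N=\int\prod_x\frac{d^N\Phi_x}{(2\pi)^{N/2}}\exp\Big\{-\tfrac12\sum_{\langle xy\rangle}(\vec\Phi_x-\vec\Phi_y)^2-N\sum_xU_N(\rho_x)\Big\},\qquad \rho_x=\frac{\vec\Phi_x^2}{N},\tag*{[1]}$$

where $U_N$ tends to a polynomial $U$. Let $\omega(p)=\sum_\alpha(2-2\cos p_\alpha)$, and let $\int_p$ be the normalized integral over the Brillouin zone and sum over Matsubara frequencies. At $N=\infty$ the free energy density at fixed $\rho$ is

$$W(\rho)=U(\rho)+K(\rho),\qquad K(\rho)=\sup_{\sigma>0}\ \tfrac12\Big\{\int_p\ln(\omega+\sigma)-\sigma\rho\Big\}.\tag*{[2]}$$

At $\rho_c=\int_p(\omega+m^2)^{-1}$, with $m>0$, the gap equation is $W'(\rho_c)=0$. The singlet is massless when $W''(\rho_c)=0$, that is, when the quartic coupling $g=2U''(\rho_c)$ equals

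$$g_c=-\frac1{\Sigma(0)},\qquad \Sigma(p)=\int_k\frac1{[\omega(k)+m^2][\omega(k+p)+m^2]}.\tag*{[3]}$$

Since $K'''(\rho_c)<0$, for a purely quartic potential this point is an inflection of $W$ and never a minimum. The difficulty was found in $d=4$ and $d=2$ in Ref. 3. Moshe $^{4}$ showed that it occurs for all $d$, proposed to approach $g_c$ in a false vacuum, and argued that this vacuum is lost at high temperature. A $\mathcal{PT}$-symmetric continuation was later worked out in zero dimensions $^{5}$.

The closest earlier works are Refs. 6 and 7. Eyal, Moshe, Nishigaki and Zinn-Justin $^{6}$ considered general potentials and predicted, by power counting in the 1/N expansion, that the scaled singlet has a polynomial interaction. Caracciolo, Mognetti and Pelissetto $^{7}$ carried out a perturbative analysis of the quartic case in a related spin model. Rigorous large N results $^{8}$ concern limits in which the singlet is not critical. Scalar field theories have been obtained rigorously from other microscopic models, mostly through stochastic dynamics $^{9}$. To my knowledge the predictions of Ref. 6 have not been proved in any dimension $d\ge2$.

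Call $\rho_c$ a *stable critical point of order $2n$*, $n\ge2$, if $U$ has degree at least $2n-1$ and a positive leading coefficient, and if, with $u=\rho-\rho_c$,

$$W(\rho)>W(\rho_c)\quad(\rho\ne\rho_c),\qquad W(\rho)=W(\rho_c)+w\,u^{2n}+O(u^{2n+1}),\quad w>0.\tag*{[4]}$$

At such a point $g$ has exactly the negative value in Eq. [3].

Such points exist for every $m$, $\beta$ and $n$. Let $\tilde K$ be the Taylor polynomial of $K$ at $\rho_c$ of degree $2n-1$. Since $K$ is convex, $K-\tilde K\ge-Cu^{2n}$ for all $\rho>0$. Thus $U=-\tilde K+w'u^{2n}$ satisfies Eq. [4] when $w'>C$.

For large $m$ one may take $w'=0$, which for $n=2$ is a $(\vec\Phi^2)^3$ potential. Indeed, as a function of $s=m^2\rho$, the quantity $K-\ln m$ lies above $-\frac12(1+\ln s)$ and tends to it with all derivatives, locally uniformly. The Taylor remainder of this limit is positive for $s\neq1$ and grows as $s^{2n-1}$.

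The inverse singlet propagator at the critical point is

$$\Gamma(p)=\frac1{2\Sigma(p)}-\frac1{2\Sigma(0)},\qquad \Gamma({\bf p},0)=z\,{\bf p}^2+O({\bf p}^4).\tag*{[5]}$$

Because $\Sigma$ is positive and is the Fourier transform of a positive function, $z>0$ and $\Gamma(p)>0$ for $p\ne0$.

We take $D=2$, $n\ge2$, $a=1/(n-1)$, or else $D=3$, $n=2$, $a=1/2$. Fix $\kappa>0$ and set

$$N=\lfloor\kappa L^{2a}\rfloor,\qquad \lambda=w\,z^{-n}(\beta\kappa)^{1-n},\qquad \chi_N({\bf x})=\Big(\frac{zN}{\beta}\Big)^{1/2}L^{\frac{D-2}2}\sum_{x_0}u_{({\bf x},x_0)}.\tag*{[6]}$$

Any $\lambda>0$ can be obtained by the choice of $\kappa$. The singlet $\chi_N$ will be compared with a one-component field $\chi$ on $({\bf Z}/L)^D$, whose expectation $\langle\cdot\rangle_P$ has the weight

$$\exp\Big\{-L^{-D}\sum_{\bf x}\big[\tfrac12L^2(\nabla\chi)^2+\tfrac12\chi^2+:\!P(\chi)\!:\big]\Big\},\qquad P(\chi)=\lambda\chi^{2n}+\sum_{j=1}^{2n-2}\lambda_j\chi^j.\tag*{[7]}$$

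Wick ordering refers to the first two terms. Write $\chi(f)=L^{-D}\sum_{\bf x}f({\bf x}/L)\chi({\bf x})$. Throughout, $L$ is large, $C$ and $c$ are positive constants independent of $L$, and $X\lesssim Y$ means $X\le C(\ln L)^CY$.

**Theorem.** *Assume Eq. [4], let $0<\epsilon<1/2$, and let the $\lambda_j$ be any numbers with $|\lambda_j|\lesssim1$. There are numbers $|b_j|\lesssim1$ such that the model of Eq. [1] with*

$$U_N(\rho)=U(\rho)+\frac1N\sum_{j=1}^{2n-1}b_j(\rho-\rho_c)^j\tag*{[8]}$$

*satisfies, for every real trigonometric polynomial $f$ on the unit torus,*

$$\big|\langle e^{i\chi_N(f)}\rangle-\langle e^{i\chi(f)}\rangle_P\big|\le C_f\,N^{-1/2+\epsilon}.\tag*{[9]}$$

The limits of Eq. [7] along $L=2^k$ are known. For $D=2$ and fixed $P$, the measures converge weakly to the $P(\phi)_2$ measure on the torus $^{10}$. For $D=3$ take $\lambda_1=0$ and let $\lambda_2=O(\ln L)$ be the two-loop mass counterterm plus any constant. The measures then converge weakly, for every $\lambda>0$, to the non-Gaussian $\phi^4_3$ measure on the torus $^{11}$. Hence Eq. [9] gives:

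**Corollary.** *With these choices, the Fourier modes of the singlet $\chi_N$ converge jointly in law to those of the $P(\phi)_2$ field for $D=2$, and of the $\phi^4_3$ field for $D=3$.*

The proof has five steps. It uses Polchinski's flow equation $^{12}$ and the separation of small and large fields familiar from constructive field theory $^{13}$. The two models are compared at a length slightly below $L$, where the running coupling is still a negative power of $N$. The volume is only a power of $N$, so a finite order of perturbation theory and a single global small field condition will suffice.

The **first step** is to find the density ${\cal P}(\rho)$ of the singlet field when $\|u\|_\infty$ is less than a small constant. We use the Combes–Thomas bound $^{14}$: if a real symmetric matrix is bounded below by $c>0$ and its entries decay exponentially, then so do the entries of its inverse, with constants independent of the volume.

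Let $G=(-\Delta+\sigma)^{-1}$ with a site-dependent $\sigma$, and let $B_{xy}=G_{xy}^2$. The map $\sigma\mapsto(G_{xx})_x$ has derivative $-B$, and $B\ge c$ by the Schur product theorem. The inverse function theorem in the sup norm gives a solution $\sigma(\rho)$, close to $m^2$, of $G_{xx}=\rho_x$. From now on $G$ and $B$ are evaluated at this solution. Define

$${\cal S}(\rho,\sigma)=\tfrac12{\rm Tr}\ln(-\Delta+\sigma)+\sum_x\big[U(\rho_x)-\tfrac12\sigma_x\rho_x\big],\qquad {\cal S}(\rho)={\cal S}(\rho,\sigma(\rho)).\tag*{[10]}$$

The gradient of ${\cal S}(\rho)$ is $U'-\sigma/2$ and its Hessian is $U''+\frac12B^{-1}$. Up to $O(e^{-cL})$, ${\cal S}$ equals $|\Lambda|W$ on constant fields, and its Hessian at $\rho_c$ is $\Gamma$.

Write $-\Delta=2d-J$, with $J$ the adjacency matrix. Let $Q_{xy}=\vec\Phi_x\cdot\vec\Phi_y/N$ and $q=Q-G$, so that $q_{xx}=0$. In polar coordinates Eq. [1] gives

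$$-\frac{\partial\ln{\cal P}}{\partial\rho_x}=N\frac{\partial{\cal S}}{\partial\rho_x}+\sum_jjb_ju_x^{j-1}+\frac1{\rho_x}-\frac{N}{2\rho_x}\langle(Jq)_{xx}\rangle_\rho ,\tag*{[11]}$$

where $\langle\cdot\rangle_\rho$ is the angular average at fixed $\rho$. To expand the last term, put

$$\tau_x=\frac{(Jq)_{xx}-1/N}{\rho_x},\qquad Y=(G^{-1}+\tau)Q-\Big(1-\frac1N\Big)=G^{-1}q+\tau Q+\frac1N ,\tag*{[12]}$$

with $\tau$ regarded as a diagonal matrix. The vector field ${\cal D}_{xy}=(\vec\Phi_y-\vec\Phi_xQ_{xy}/\rho_x)\cdot\partial/\partial\vec\Phi_x$ is tangent to the sphere at $x$. For $y\ne x$ its divergence is $-(N-1)Q_{xy}/\rho_x$. Integration by parts gives

$$\langle FY_{xy}\rangle_\rho=\frac1N\langle{\cal D}_{xy}F\rangle_\rho,\qquad {\cal D}_{xy}Q_{x'y'}=\delta_{xx'}\Big(Q_{yy'}-\frac{Q_{xy}Q_{xy'}}{\rho_x}\Big)+(x'\leftrightarrow y').\tag*{[13]}$$

For $y=x$ both sides of the first identity vanish. The entries of $Q$ are bounded, so the choice $F=Y_{xy}^{2l-1}$ yields $\langle Y_{xy}^{2l}\rangle_\rho\le C_lN^{-l}$ by induction on $l$.

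By Eq. [12], $q=G(Y-1/N)-G\tau Q$. The diagonal of this equation reads

$$\sum_yG_{xy}Q_{xy}\,\tau_y=[G(Y-1/N)]_{xx}.\tag*{[14]}$$

For *every* configuration of the spins, $Q\ge0$ and $Q_{xx}=\rho_x$. Since $G\ge c$, the Schur product theorem bounds the matrix $(G_{xy}Q_{xy})$ below by $c\min\rho$. Its entries decay exponentially, and so therefore do those of its inverse. It follows that $\tau_x$, and then $q_{xy}$, are $O(N^{-1/2})$ in every moment norm, uniformly in $\rho$ and in the volume.

Now let $E=Y-1/N-\tau q$. Then $q=GE-G\tau G$, and eliminating $\tau$ by $q_{xx}=0$ gives

$$q_{xy}=(GE)_{xy}-\sum_{x',y'}G_{xx'}G_{x'y}B^{-1}_{x'y'}(GE)_{y'y'}.\tag*{[15]}$$

Consider $N^{-i}$ times the average of a product of $l$ entries of $q$. Substitute Eq. [15] for one factor, remove $Y$ by Eq. [13], and write $Q=G+q$. In each resulting term either $l$ has increased by one, or $i$ has increased by one and $l$ has decreased by at most two. Thus $3i+l$ always increases, while the term is $O(N^{-i-l/2})$. Each new summation index is attached to an earlier one by a factor $G$, $B^{-1}$ or $J$, so all sums converge uniformly. Finitely many substitutions give, for any $M$,

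$$\langle(Jq)_{xx}\rangle_\rho=\sum_{i=1}^MN^{-i}f_i(x;\rho)+O(N^{-M-1}).\tag*{[16]}$$

Each $f_i$ is a finite sum of connected graphs rooted at $x$, with lines $G$, $B^{-1}$, $J$ and powers of $\rho$ at the vertices. This class is closed under differentiation, because $\partial G_{xy}/\partial\rho_{y'}=\sum_{x'}G_{xx'}G_{x'y}B^{-1}_{x'y'}$. The Taylor coefficients of $f_i$ and of $\sigma_x$ at $u=0$ are therefore translation invariant, exponentially decaying kernels. The remainder of order $j$ is $O(\|u\|_\infty^j)$.

Integrate Eq. [11] along the segment from $0$ to $u$, and suppose that $\|u\|_\infty\le CN^{-1/4n}$. One obtains $-\ln{\cal P}$ as a sum of terms of degree $j$ in $u$, with prefactor $N^{1-i}$, $i\ge0$. Since $|\Lambda|\le N^C$, the terms with $j+2i-2>M$ and the remainders add up to $O(1/N)$ when $M$ is large.

To normalize the kinetic term, set

$$\phi=(zN)^{1/2}\,\Omega u,\qquad \Omega(p)=\big[\Gamma(p)/z\omega(p)\big]^{1/2},\qquad\Omega(0)=1.\tag*{[17]}$$

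The symbols $\Omega^{\pm1}-1$ are smooth for $p\ne0$, and by Eq. [5] their $l$-th derivatives are $O(|p|^{2-l})$. A dyadic decomposition in $p$ shows that their kernels decay as $|x|^{-D-2}$. On the torus these kernels have bounded $\ell^1$ norm and second moment $O(\ln L)$.

Put

$$h=L^{-a},\qquad A=-\Delta+L^{-2},\qquad\lambda'=\lambda\beta^{n-1}.$$

Note that $h$ is of order $N^{-1/2}$, so the term labelled by $(i,j)$ is of order $h^k$ in the variable $\phi$, with $k=j+2i-2$. We have shown that, for $\|u\|_\infty\le CN^{-1/4n}$,

$$-\ln{\cal P}={\rm const}+\tfrac12(\phi,A\phi)+\sum_{k=1}^M\sum_{j\geq1}V_{kj}(0;\phi)+O(1/N).\tag*{[18]}$$

Here $V_{kj}$ is translation invariant and homogeneous of degree $j$. Its kernel has $\ell^1$ norm per site and second moment $\lesssim h^k$. Let $c(v)$ denote the value per site of a polynomial $v$ at $\phi\equiv1$. By Eq. [4],

$$V_{kj}=0\ \text{ unless }\ j\le k\ \text{ or }\ j=k+2,\qquad c(V_{k,k+2})=\begin{cases}0,&k<2n-2,\\ \lambda'h^{2n-2},&k=2n-2.\end{cases}\tag*{[19]}$$

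In arranging this, corrections $O(e^{-cL})$ go into the error of Eq. [18]. The effect of rounding $N$ on the coefficient of $\phi^{2n}$ is assigned to $k=2n$, and the term $-\frac12L^{-2}\sum\phi^2$ to $k=2/a$. The $b_j$ are still free. They allow us to add to $V_{kj}(0)$ any counterterm

$$c_{kj}\sum_x(\Omega^{-1}\phi)_x^j,\qquad |c_{kj}|\lesssim h^k,\qquad j\le\min(k,2n-1),\tag*{[20]}$$

by taking $b_j=(zN)^{j/2}\sum_kc_{kj}$, which satisfies $|b_j|\lesssim1$.

The scalar model can be put in the same form. Let $\phi$ be a field on $\Lambda$, let $\phi_0=\beta^{-1/2}\sum_{x_0}\phi$, and set $\chi=L^{(D-2)/2}\phi_0$. Take the action $\frac12(\phi,A\phi)+\bar V(0)$, where, with $\lambda_{2n}=\lambda$,

$$\bar V(0)=\sum_j\lambda_jL^{-y_j}\sum_{\bf x}:\!\phi_0^j\!:\,,\qquad y_j=D-\tfrac12j(D-2).\tag*{[21]}$$

The nonzero Matsubara modes are independent Gaussians of bounded variance, and $\chi$ has the law in Eq. [7]. Assign the term with $\lambda_j$ to the order $k=y_j/a$, which is $2n-2$ for $D=2$ and $6-j$ for $D=3$. Then $\bar V$ also satisfies Eq. [19].

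The **second step** excludes large fields, and it is here that the global minimum in Eq. [4] is needed. We show that, except with probability smaller than any power of $1/L$,

$$\|u\|_\infty\lesssim N^{-1/2n},\qquad\|\nabla u\|_\infty\lesssim N^{-1/2}.\tag*{[22]}$$

The measure is reflection positive, both through sites and between sites. The chessboard estimate $^{15}$ bounds the probability of an event at one site or bond by the $|\Lambda|$-th root of the probability that all its reflected copies occur. For a bond we reflect through sites in the direction of the bond, and between sites in the other directions.

For any positive $\sigma$, the weight in Eq. [1] is a normalized Gaussian of covariance $(-\Delta+\sigma)^{-1}$ times $\exp\{-N{\cal S}(\rho,\sigma)-\sum_{x,j} b_ju_x^j\}$. The supremum of the last factor over a set of configurations bounds the contribution of that set to $Z_N$. Jensen's inequality with $\sigma=m^2$ gives $-|\Lambda|^{-1}\ln Z_N-NW(\rho_c)\lesssim1$.

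Let $W_\sigma$ be the expression for $W$ in Eq. [2] before the supremum is taken. For any set ${\cal E}$ and any constant $\sigma$ in a fixed compact subset of $(0,\infty)$, we obtain

$$\ln{\rm Prob}(\rho_x\in{\cal E})\le\sup_{\rho\in{\cal E}}\Big\{-N[W_\sigma(\rho)-W(\rho_c)]+C(\ln L)^C(1+\rho)^{2n-1}\Big\}.\tag*{[23]}$$

By Eq. [4], compactness and the growth of $U$, the complement of a small neighborhood of $\rho_c$ is covered by finitely many sets, on each of which some $W_\sigma-W(\rho_c)$ exceeds $c(1+\rho)^{2n-1}$. This complement has probability at most $e^{-cN}$. Inside the neighborhood use intervals of length $1/N$, each with its optimal $\sigma$. The right side of Eq. [23] is then at most $-cNu^{2n}+C(\ln L)^C$. A union bound gives the first part of Eq. [22].

For a bond in direction $\alpha$, confine its two ends to such intervals. The reflected configuration is $\rho_x=\bar\rho+\delta(-1)^{x_\alpha}+O(1/N)$, and we take $\sigma=\sigma(\rho)$ for the exactly alternating field. On these fields ${\cal S}(\rho)/|\Lambda|$ is smooth and even in $\delta$. It equals $W(\bar\rho)$ at $\delta=0$, and its second derivative in $\delta$ is close to $\Gamma(\pi e_\alpha)>0$. It is therefore at least $W(\rho_c)+c\delta^2$, up to $O(e^{-cL})$. This proves the second part of Eq. [22].

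In the variable $\phi$, Eq. [22] gives

$$\|\phi\|_\infty\lesssim h^{-1+1/n},\qquad\|\nabla\phi\|_\infty\lesssim1.\tag*{[24]}$$

The scalar model obeys the same bounds. Its single-site potential for $\phi_0$ is at least $\frac12\lambda h^{2n-2}\phi_0^{2n}-1$ and is bounded on $[-1,1]$, so its partition function is at least $e^{-CL^D}$. The chessboard estimate then shows that $|\phi_0|>h^{-1+1/n}\ln L$ and $|\nabla\phi_0|>\ln L$ each have probability at most $L^Ce^{-c\ln^2L}$.

The **third step** fixes the counterterms. Let

$$H_t=e^{-tA},\qquad C_t=A^{-1}H_t,\qquad \ell=(1+t)^{1/2},\qquad 1\le\ell\le\ell_*=Lh^{\epsilon/5},$$

and let $t_*$ correspond to $\ell_*$. Write $\partial$ for the gradient in $\phi$ and $\Delta_H=(\partial,H_t\partial)$. For $k\le M$ and $j\ge1$, define $V_{kj}(t)$ by Polchinski's equation,

$$\partial_tV_{kj}=\tfrac12\Delta_HV_{k,j+2}-\tfrac12\sum_{k'+k''=k}\ \sum_{j'+j''=j+2}(\partial V_{k'j'},H_t\,\partial V_{k''j''}),\tag*{[25]}$$

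and define $\bar V_{kj}(t)$ in the same way. This finite system is triangular in the order of increasing $k$ and, at fixed $k$, decreasing $j$. All inductions below follow that order.

Eq. [19] holds for all $t$. The number $k+2-j$ increases by two in the first term of Eq. [25] and is additive in the second, so it never takes the value one. For $j=k+2$ and $k\le2n-2$, the derivative of $c(V_{kj})$ is a sum of products of coefficients which vanish.

To measure the $V_{kj}$, call a *monomial* an expression $\sum_x\prod_{i=1}^j(\nabla^{(i)}\phi)(x+s_i)$, where each $\nabla^{(i)}$ is the identity or a lattice difference $\nabla_\alpha$. If it has $\nu$ differences and the points $s_i$ have diameter $\delta$, give it the weight $\ell^{-\nu}(1+\delta/\ell)^2$. Let $\|v\|_\ell$ be the infimum of $\sum|{\rm coefficient}|\times{\rm weight}$ over all expansions of $v$ in monomials. This norm decreases with $\ell$ and bounds $|c(v)|$. In both models the initial data of order $k$ have $\|\cdot\|_1\lesssim h^k$.

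The lattice heat kernel satisfies, for $\nu\le2$ and $t\le L^2$,

$$|\nabla^\nu H_t(x)|\le C\ell^{-D-\nu},\qquad\sum_x|\nabla^\nu H_t(x)|\,(1+|x|/\ell)^2\le C\ell^{-\nu}.\tag*{[26]}$$

The second bound holds for all $t$. In a contraction, the differences on the contracted factors act on $H_t$. Hence

$$\|\Delta_Hv\|_\ell\le C\ell^{-D}\|v\|_\ell,\qquad\|(\partial v,H_t\partial v')\|_\ell\le C\|v\|_\ell\|v'\|_\ell.\tag*{[27]}$$

We also need two properties of the nonlocal part $v^\circ=v-c(v)\sum_x\phi_x^j$, which vanishes for $j=1$:

$$v^\circ\ \text{has an expansion in monomials with }\nu\ge2\text{ and }\ \sum|{\rm coefficient}|\,\ell^{-\nu}\le C\|v\|_\ell,\tag*{[28]}$$

$$\|v^\circ\|_{\ell'}\le C(\ell/\ell')^2\|v\|_\ell\qquad(\ell'\ge\ell).\tag*{[29]}$$

It is enough to check them on a monomial, and for $\nu\ge2$ they are immediate. For $\nu=1$, move the undifferentiated factors along lattice paths to the position of the differentiated one. This produces $O(\delta)$ monomials with $\nu=2$, together with $\sum\phi^{j-1}\nabla_\alpha\phi$. The latter is a combination of monomials with $\nu\ge2$, because $\sum_x[(\phi+\nabla_\alpha\phi)^j-\phi^j]=0$. For $\nu=0$, moving all factors to one point produces $\sum\phi^j$ and $O(\delta)$ monomials with $\nu=1$.

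In both cases $v^\circ$ is a sum of $O((1+\delta)^{2-\nu})$ monomials of diameter $O(\delta)$, each with at least two differences. This proves Eq. [28], and also Eq. [29] when $\delta\le\ell'$. When $\delta>\ell'$, bound $v$ and $c(v)\sum\phi^j$ separately. The factor $(1+\delta/\ell)^2$ in the weight then supplies $(\ell/\ell')^2$.

We now show that the $c_{kj}$ can be chosen so that

$$\|\bar V_{kj}(t)\|_\ell\lesssim h^k\ell^{\,ka-y_j},\qquad\|V_{kj}(t)-\bar V_{kj}(t)\|_\ell\lesssim h^k\ell^{\,(k-1)a-y_j}.\tag*{[30]}$$

Together these imply the first bound for $V_{kj}$ as well. Note that $y_{j+2}+D=y_j+2$, and that $y_{j'}+y_{j''}=y_j+2$ in Eq. [25]. By Eq. [27] and the induction hypothesis, the $t$ derivative of each quantity in Eq. [30] obeys the asserted bound times $\ell^{-2}$. If the exponent of $\ell$ in Eq. [30] is nonnegative, integration from $t=0$ proves the bound, at the cost of at most a logarithm. Only negative exponents remain.

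For $\bar V$ in $D=2$, all components with $ka<y_j$ vanish. In $D=3$ the only nonzero one is $\bar V_{22}$. It equals $-6\lambda h^2\sum\phi_0^2$ times the variance of $\phi_0$ in the covariance $C_t$. This variance is $O(1/\ell)$, as required.

For the difference $v=V_{kj}-\bar V_{kj}$, suppose that $\theta=(k-1)a-y_j<0$. This means $k\le2n-2$ for $D=2$, and $k+j\le6$ for $D=3$. If $j=k+2$, then $c(v)=0$ by Eq. [19]. Otherwise $j\le\min(k,2n-1)$, so the counterterm of Eq. [20] is available. It does not affect $\partial_tv$, and we choose it so that $c(v(t_*))=0$. Then

$$|c(v(t))|\lesssim h^k\int_\ell^{\ell_*}s^{\theta-1}ds\lesssim h^k\ell^\theta.\tag*{[31]}$$

At $t=0$ this shows that $|c_{kj}|\lesssim h^k$, as Eq. [20] demands. The nonlocal part occurs only for $j\ge2$, where $\theta\ge-2$. By Eq. [29],

$$\|v^\circ(t)\|_\ell\lesssim h^k\ell^{-2}\Big(1+\int_1^\ell s^{\theta+1}ds\Big)\lesssim h^k\ell^\theta.\tag*{[32]}$$

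This proves Eq. [30] and determines the $b_j$ by a finite recursion.

The **fourth step** shows that the truncated action confines the field at every scale. The argument is the same for $V$ and $\bar V$. Let $V_t=\sum V_{kj}(t)$, and define

$$r=(\ell/L)^{a/2n},\qquad R=\ell^{1-D/2}r^{1-2n},\qquad S=r^{\,n-5/4}R/\ell,\qquad\mu=2n(2n-1)\lambda'h^{2n-2}R^{2n-2}.\tag*{[33]}$$

Since $\ell\le\ell_*$, we have $r\le L^{-c}$, so any positive power of $r$ overcomes the logarithms. Also $\mu$ is a constant times $\ell^{-2}r^{2n-2}$, and Eq. [30] gives

$$\|V_{kj}\|_\ell\,R^{j-2}\lesssim\ell^{-2}\,r^{\,k+(2n-1)(k+2-j)}.\tag*{[34]}$$

Let $\xi_i$ run over the linear forms $\phi_x/R$ and $\nabla_\alpha\phi_x/S$, and put

$$\Psi_t=\sum_i\xi_i^{\,p},\qquad p=2\lceil\ln^2L\rceil.$$

Let $\langle\cdot\rangle_t$ be the normalized average over $\{\Psi_t\le1\}$ with weight $e^{-{\cal A}}$, where ${\cal A}=\frac12(\phi,C_t^{-1}\phi)+V_t$. We claim that, uniformly in $t\le t_*$,

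$$\langle\Psi_t\rangle_t\le Ce^{-c\ln^2L}.\tag*{[35]}$$

On $\{\Psi_t\le1\}$ one has $|\phi|\le R$ and $|\nabla\phi|\le S$, and the force can be written as

$$\partial V_t=2n\lambda'h^{2n-2}\phi^{2n-1}+X+\sum_\alpha\nabla_\alpha^*X_\alpha,\qquad\|X\|_\infty\lesssim r^{1/2}\mu R,\qquad\|X_\alpha\|_\infty\lesssim rS.\tag*{[36]}$$

To see this, first take the local terms other than the one displayed. By Eq. [19] they carry at least $r^{2n-1}$ in Eq. [34], so they contribute $\lesssim r\mu R$ to $X$. Next expand the nonlocal parts as in Eq. [28]. Differentiating a factor $\phi$ leaves at least two differences, and contributes $\lesssim\ell^{-2}r(\ell S/R)^2R\lesssim r^{1/2}\mu R$ to $X$. Differentiating a factor $\nabla_\alpha\phi$ leaves at least one difference, and contributes $\lesssim rS$ to $X_\alpha$.

Introduce the positive matrix $\Theta=H_t(A+\mu)^{-1}$. Then

$$\Theta\,\partial{\cal A}=\phi-\Xi,\qquad\Xi=(A+\mu)^{-1}\big[H_t(\mu\phi-\partial V_t)+\mu(1-H_t)\phi\big].\tag*{[37]}$$

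In the sup norm, $H_t$ has norm at most $1$ and $(A+\mu)^{-1}$ has norm at most $1/\mu$. Integrating Eq. [26] against $e^{-\mu t}$ bounds $\nabla(A+\mu)^{-1}$ by $C\mu^{-1/2}$, and $\nabla\nabla^*(A+\mu)^{-1}$ by $C\ln L$.

By the choice of $\mu$, the function $\mu\phi-2n\lambda'h^{2n-2}\phi^{2n-1}$ is increasing on $[-R,R]$. Its modulus there is at most $(1-\frac1{2n-1})\mu R$. Moreover $|(1-H_t)\phi|\le C\ell S+(\ell/L)^2R=o(R)$. The term $X$ contributes $\lesssim r^{1/2}R$ to $\Xi$, and the $X_\alpha$ contribute $\lesssim\mu^{-1/2}rS\lesssim r^{3/4}R$. Consequently

$$\|\Xi\|_\infty\le\Big(1-\frac1{2n}\Big)R,\qquad\|\nabla\Xi\|_\infty\lesssim\mu^{1/2}R+rS\lesssim r^{1/4}S,\tag*{[38]}$$

and so $\Psi_t(\Xi)\le C|\Lambda|(1-\frac1{2n})^p$.

The vector field $e^{-{\cal A}}\Theta\,\partial\Psi_t$ points outward on the surface $\Psi_t=1$, because $\Theta$ is positive. The convexity of $\Psi_t$ and the divergence theorem give

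$$\langle\Psi_t(\phi)-\Psi_t(\Xi)\rangle_t\le\langle(\partial\Psi_t,\phi-\Xi)\rangle_t\le p(p-1)\sum_i(\xi_i,\Theta\xi_i)\langle\xi_i^{\,p-2}\rangle_t.\tag*{[39]}$$

Since $\Theta\le C_t$, the diagonal of $\Theta$ is $\lesssim\ell^{2-D}$, and that of $\nabla\Theta\nabla^*$ is at most $C\ell^{-D}$. Thus $(\xi_i,\Theta\xi_i)\lesssim r^{2n}$, and $p^2(\xi_i,\Theta\xi_i)\le1/8$. Using $\xi^{p-2}\le4\xi^p+2^{2-p}$, the right side of Eq. [39] is at most $\frac12\langle\Psi_t\rangle_t+C|\Lambda|2^{-p}$. This proves Eq. [35].

The **last step** compares the truncated flow with the exact one. Let $\gamma_t$ be the Gaussian measure of covariance $C_t$. Choose a smooth function $0\le\zeta\le1$ which is $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$, and put

$$F_t=\zeta(\Psi_t)e^{-V_t},\qquad{\cal N}_t=\int F_t\,d\gamma_t.$$

A field-independent term is added to $V_t$ to absorb the constants omitted from Eq. [25].

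The expression $(\partial_t-\frac12\Delta_H)F_t$ has two kinds of terms. The first is $F_t$ times the contractions in Eq. [25] with $k'+k''>M$. On the support of $F_t$ any $v$ of degree $j$ satisfies $|v(\phi)|\le|\Lambda|\,\|v\|_\ell R^j$. By Eqs. [27] and [34] these contractions are $\lesssim|\Lambda|R^2r^M$. Since $R\le L$, we can fix $M$ so that they are less than $L^{-4}$.

The terms of the second kind contain derivatives of $\zeta$. They are supported in $\frac12\le\Psi_t\le1$ and are bounded there by $L^Ce^{-V_t}$. By Eq. [35] this region has relative weight smaller than any power of $1/L$. Hence

$$\int\big|(\partial_t-\tfrac12\Delta_H)F_t\big|\,d\gamma_t\le L^{-3}{\cal N}_t.\tag*{[40]}$$

The exact equation $\partial_tF=\frac12\Delta_HF$ is solved, from time $s$ to time $t$, by convolution with the Gaussian of covariance $C_s-C_t$. This map preserves integrals and is a contraction from $L^1(\gamma_s)$ to $L^1(\gamma_t)$. Since $t_*\le L^2$, Eq. [40] gives ${\cal N}_t={\cal N}_0(1+O(1/L))$. By Duhamel's formula, $F_{t_*}$ differs from the exact evolution of $F_0$ by $O({\cal N}_0/L)$ in $L^1(\gamma_{t_*})$.

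At $t=0$ we have $R=h^{-1+1/2n}$, and $S$ is a positive power of $N$. Thus Eq. [18] is valid on the support of $F_0$, and Eq. [24] implies $\Psi_0\le\frac12$. The measure $F_0\gamma_0/{\cal N}_0$ is therefore within $O(1/N)$, in total variation, of the true law of $\phi$. By Gaussian conditioning, the exact evolution maps the law of $\phi$ to that of

$$\psi=H_{t_*}\phi+\eta,\tag*{[41]}$$

where $\eta$ is an independent Gaussian field of covariance $C_{t_*}(1-H_{t_*})$. In each of the two models, then, the true law of $\psi$ is within $O(1/N+1/L)$ of $F_{t_*}\gamma_{t_*}/{\cal N}_{t_*}$.

The cutoff $\zeta(\Psi_{t_*})$ is the same in both models. On its support Eqs. [30] and [34] give, apart from an additive constant,

$$|V_{t_*}-\bar V_{t_*}|\lesssim|\Lambda|\,\ell_*^{-2-a}R^2\le C(L/\ell_*)^{D+3a}\,h\le Ch^{1-\epsilon},\tag*{[42]}$$

since $D+3a\le5$. The two laws of $\psi$ thus differ by $O(N^{-1/2+\epsilon})$ in total variation.

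On the finitely many modes that occur in $f$, the operator $H_{t_*}$ tends to $1$, and the variance contributed by $\eta$ to $\chi(f)$ tends to $0$. Test $\psi$ against $H_{t_*}^{-1}f$ and divide by the Gaussian factor due to $\eta$, which is common to both models. This gives Eq. [9] with $\Omega u$ in place of $u$. On the same modes $\Omega=1+O(L^{-2})$. When Eq. [22] holds, removing $\Omega$ changes $\chi_N(f)$ by at most $CL^{-2}L^{(D-2)/2}N^{1/2}\le C/L$. Since $1/L\le CN^{-1/2}$, the theorem is proved. ∎

The physical content is as follows. The attraction $g_c<0$ binds two vector quanta into a singlet whose length scale grows as $N^{(n-1)/2}$ for $D=2$ and as $N$ for $D=3$. The higher couplings keep this state at the absolute minimum of the free energy, so no false vacuum is involved. The vector field itself is not critical: by the first two steps, $\vec\Phi_x\cdot\vec\Phi_y/N$ converges in probability to the free propagator of mass $m$.

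At finite temperature the critical potential depends on $T$ through $K$, but the limiting field does not. In particular, the four-dimensional model has an interacting double scaling limit at each lattice temperature considered here, and that limit is the $\phi^4_3$ theory of the static singlet mode. Since the limit is independent of $m$ and $\beta$, a diagonal sequence of models at fixed $\lambda$ also sends the lattice spacing to zero in units of $1/m$ and $1/T$.

The torus is finite, though of arbitrary size, in units of the singlet length; the infinite volume limit at fixed $N$ has not been treated. The proof needs a running coupling that grows as a power of the length, and it does not cover $d=4$ at $T=0$ or the marginal case $D=3$, $n=3$. Critical points of odd order, including that of the purely quartic model, violate Eq. [4] and remain unstable.
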